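\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\ii}{\mathfrak i}
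\newcommand{\ee}{\mathbf e}
\newcommand{\EE}{\mathcal E}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\simp}{\mathrm{sc}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\lip}{\langle}
\newcommand{\rip}{\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title{Hecke's Class Number Theorem for Chevalley Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected Chevalley group whose real points have discrete series, and let $p$ be a prime exceeding the Coxeter number plus one. The group $G(\Fp)$ acts on cusp forms of level $p$. For $G=\SL_2$, Hecke found that two conjugate representations occur with multiplicities differing by the class number $h(-p)$. We extend this to every $G$, by computing the multiplicity of each Gelfand--Graev representation in closed form, in terms of values of Dirichlet $L$-functions. We deduce exactly for which $G$ and $p$ an asymmetry of Hecke's kind occurs. For Siegel cusp forms of degree $g$ the asymmetry is an explicit combination of $L(0,\chi),\ldots,L(1-g,\chi)$, with $\chi$ the Legendre symbol. The divisibility by $h(-p)$ found by Lee and Weintraub in degree two fails in degree three. The proof combines the stable trace formula with a computation of ramified endoscopic transfer on the Kostant section.
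\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected Chevalley group over $\Z$, and let $\Gamma(p)\subset G(\Z)$ be the principal congruence subgroup of prime level $p$. Given a discrete series representation $\pi$ of $G(\R)$, the space
\begin{equation*}
\Hom_{G(\R)}\bigl(\pi, L^2(\Gamma(p)\backslash G(\R))\bigr)
\end{equation*}
is finite-dimensional, and the automorphic forms it describes are cuspidal \cite{Wallach}. The group $G(\Fp)$ acts on it, on the right, by $\phi(x)\mapsto\phi(\gamma x)$. Write $m(\pi,\rho)$ for the multiplicity of an irreducible representation $\rho$. The adjoint group $G_{\ad}(\Fp)$ permutes the $\rho$, and one may ask how $m(\pi,\rho)$ varies along an orbit.

For $G=\SL_2$ this was answered by Hecke \cite{Hecke}; see also \cite{Gross18}. If $p>3$ and $p\equiv 3 \pmod 4$, then the two representations of dimension $(p-1)/2$ occur in the cusp forms of weight two with multiplicities satisfying
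\begin{equation}\label{hecke}
m_+-m_-=h(-p).
\end{equation}
If $p\equiv 1\pmod 4$, there is no such asymmetry. Labesse and Langlands \cite{LL} later explained phenomena of this kind through endoscopy.

The problem of extending (\ref{hecke}) to other groups has been studied one group at a time. Hilbert modular forms were treated by Saito \cite{Saito} and by Meyer and Sczech \cite{MS}. For $\Sp_4$, Lee and Weintraub \cite{LW} applied the holomorphic Lefschetz formula, and found that the multiplicities of conjugate representations again differ by multiples of $h(-p)$. This case was pursued in \cite{Tsushima}, \cite{Hashimoto}, \cite{Yoshida} and \cite{IS94}. Panda \cite{Panda} has partial results for $\mathrm{SU}(2,2)$, and Chen and Feng \cite{CF} recently treated $\SL_2$ in level $p^r$. We know of no version of (\ref{hecke}) for general $G$, nor of a determination of the groups for which an asymmetry exists. In this paper we supply both.

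We first put (\ref{hecke}) in a form which makes sense in any rank. Fix a pinning of $G$, with Borel subgroup $B=TU$ and simple roots $\Delta$. For $t=(t_\alpha)\in(\Fp^\times)^\Delta$, define a generic character of $U(\Fp)$ by
\begin{equation*}
\psi_t(u)=\exp\Bigl(\frac{2\pi i}{p}\sum_{\alpha\in\Delta}t_\alpha u_\alpha\Bigr),
\end{equation*}
where the $u_\alpha$ are the simple root coordinates of $u$. Let $\Gamma_1(p)\subset G(\Z)$ be the preimage of $U(\Fp)$. Write $m(\pi,\psi_t)$ for the multiplicity of $\pi$ in the square integrable functions with $\phi(\gamma x)=\psi_t(\gamma)\phi(x)$ for $\gamma\in\Gamma_1(p)$. Gelfand--Graev representations are multiplicity free, so $m(\pi,\psi_t)$ is the sum of the $m(\pi,\rho)$ over those $\rho$ which contain $\psi_t$. For $\SL_2$, everything cancels in $m(\pi,\psi_1)-m(\pi,\psi_{-1})$ except Hecke's pair.

Throughout the paper, $n$ is the rank of $G$ and $h_G$ is its Coxeter number. We assume that $G(\R)$ has discrete series and that
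\begin{equation*}
p>h_G+1.
\end{equation*}
For $\SL_2$ this is Hecke's condition $p>3$. Write $\chi$ for the Legendre symbol modulo $p$. Call $\pi$ \emph{sufficiently regular} if its Harish-Chandra parameter does not take the value $1$ on the coroot of any noncompact root.

\begin{thm}\label{main}
Let $\pi$ be a sufficiently regular discrete series representation of $G(\R)$, with infinitesimal character $\lambda$. Then
\begin{equation*}
m(\pi,\psi_t)=2^{-n}\sum_{(s,w)\in\EE}\lip s,\pi\rip\,\omega_{s,w}(t)\sum_M\frac{(-1)^{q(H)+q(M)+\dim A_M}}{n^H_M}\,\Lambda(M)\,\Phi_M(\lambda).
\end{equation*}
\end{thm}

The terms are defined in Sections \ref{prelim}--\ref{formula}. The finite set $\EE$ indexes endoscopic groups $H=H_{s,w}$, and $M$ runs over the classes of cuspidal Levi subgroups of $H$. The number $\Lambda(M)$ is a product of $n$ factors, each of the form $(p^d-1)|\zeta(1-d)|$ or $|L(1-d,\chi)|$, and $\Phi_M(\lambda)$ is an alternating sum of Weyl dimensions. The character $\psi_t$ enters only through $\omega_{s,w}(t)$, which is a product of Legendre symbols. No orbital integrals remain. Theorem \ref{higher} gives a similar formula in level $p^r$, extending that of \cite{CF} to all $G$.

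We do not compute each $m(\pi,\rho)$ separately; these numbers also receive contributions from the elements of finite order in $G(\Z)$. We can nevertheless say exactly when they are all symmetric.

\begin{thm}\label{asym}
The following are equivalent.
\begin{enumerate}
\item For some sufficiently regular $\pi$, the function $\rho\mapsto m(\pi,\rho)$ is not invariant under $G_{\ad}(\Fp)$.
\item For some sufficiently regular $\pi$, the number $m(\pi,\psi_t)$ depends on $t$.
\item Either $p\equiv3\pmod 4$ and $G$ has nontrivial center, or $p\equiv1\pmod4$ and $G$ has type $C_n$ with $n\geq2$, type $B_n$ with $n$ even, or type $D_n$.
\end{enumerate}
\end{thm}

For holomorphic Siegel forms, nearly all the terms from proper Levi subgroups cancel. Let $G=\Sp_{2g}$. For $\gamma\in\Gamma_1(p)$ with upper blocks $A$ and $B$, and for $t\in\Fp^\times$, put
\begin{equation*}
\psi_t(\gamma)=\exp\Bigl(\frac{2\pi i}{p}(A_{12}+\cdots+A_{g-1,g}+tB_{gg})\Bigr).
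\end{equation*}
Write $S_k(\Gamma_1(p),\psi_t)$ for the cusp forms with this character and with weight $k=(k_1\geq\cdots\geq k_g)$. Put $\lambda_i=k_i-i$, and for $a+b=g$ let
\begin{equation*}
Z_a=\prod_{j=1}^a(p^{2j}-1)|\zeta(1-2j)|,\qquad
V_b(\lambda)=\frac{\det\bigl(\lambda_i^{2b-2},\ldots,\lambda_i^2,1,\lambda_i^{2a-1},\ldots,\lambda_i^3,\lambda_i\bigr)_{1\leq i\leq g}}{\prod_{j=1}^{b-1}\frac{(2j)!}{2}\ \prod_{j=1}^a(2j-1)!}.
\end{equation*}
The determinant has $b$ columns of even powers and $a$ columns of odd powers.

\begin{thm}\label{siegel}
Suppose that $p>2g+1$ and $k_g>g+1$. Then
\begin{equation*}
2^g\dim S_k(\Gamma_1(p),\psi_t)=Z_gV_0(\lambda)+\sum_{b=1}^g\bigl(c_b+\chi(t)L(1-b,\chi)\bigr)Z_{b-1}Z_{g-b}V_b(\lambda)+\delta.
\end{equation*}
Here $c_1=(-1)^g(p-1)/2$, and $c_b=(p^b-1)\zeta(1-b)$ for $b\geq2$. The last term is $\delta=(p-1)Z_1(\lambda_1-\lambda_2)$ if $g=2$, and is zero otherwise.
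\end{thm}

If $p\equiv3\pmod4$, then $L(0,\chi)=h(-p)$ and $L(-1,\chi)=0$. This is why only the class number is seen in degrees one and two. In degree three the value $L(-2,\chi)$ appears, and the divisibility by $h(-p)$ is lost (Corollary \ref{counter}).

Our main tool is Kottwitz's form of the stable trace formula, evaluated at a pseudocoefficient. That this computes the multiplicity of a single discrete series was conjectured by Spallone \cite{Spallone} and proved by Peng \cite{Peng}. The obstacle to using it here is the transfer at $p$, since the endoscopic groups responsible for the asymmetry are ramified there. We pass to the Lie algebra, where the Fourier transform of $\psi_t$ is the characteristic function of a neighborhood of the integral Kostant section. On that set the transfer factors and the normalized stable orbital integrals are both constant. Waldspurger's theorem on Fourier transforms then expresses the value of the transfer at the identity as an elementary volume.

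Several of these steps have precedents. Adler, Fintzen and Varma \cite{AFV} used the Kostant section and Kottwitz's theorem \cite{K99} to construct matching functions with topologically nilpotent support. Kazhdan and Varshavsky \cite{KV} used Waldspurger's theorem to transfer Deligne--Lusztig functions. Ferrari \cite{Ferrari} computed the transfer for principal congruence subgroups, and applied it to discrete series multiplicities. Products like $\Lambda(G)$ occur in Gross's formulas \cite{Gross97}, \cite{Gross11}, in situations without endoscopy. For $\Sp_{2g}$, Wakatsuki \cite{Wakatsuki} expressed the dimensions for neat groups through Shintani zeta values. That method, together with the $L$-functions of \cite{IS97}, may well give another route to Theorem \ref{siegel}.

The paper is arranged as follows. Section \ref{prelim} fixes notation and lists the endoscopic groups. Sections \ref{transfer} and \ref{formula} state the results we quote on transfer and on the trace formula. The local computation is in Section \ref{atp}, and it is combined with global volumes in Section \ref{volumes}. Theorems \ref{main}, \ref{asym} and \ref{higher} are proved in Section \ref{final}, and Theorem \ref{siegel} in Section \ref{symplectic}. In Section \ref{comparison} we compare our formulas with known cases.

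\section{Preliminaries and Notation}\label{prelim}

Write $R$ and $R^+$ for the roots and positive roots of $T$ in $G$, and $W$ for the Weyl group. Put $N=|R^+|$. The existence of discrete series means that $-1\in W$. Since $p>h_G$, the order of $W$ is prime to $p$. Lie algebras are denoted by Gothic letters.

Let $X_\alpha$ be a Chevalley basis extending the pinning, with $[X_\alpha,X_{-\alpha}]=H_\alpha$. Let $(\ ,\ )$ be the invariant form on $\fg$ with $(H_\alpha,H_\alpha)=2$ for long roots $\alpha$. It is perfect on $\fg(\Z_p)$. The numbers
\begin{equation*}
b_\alpha=(X_\alpha,X_{-\alpha})=\tfrac12(H_\alpha,H_\alpha)\in\{1,2,3\}
\end{equation*}
are units at $p$.

Put $p^*=\chi(-1)p$ and $E=\Q(\sqrt{p^*})$. The character $\chi_p$ of $\Q_p^\times$ attached to $E_p$ agrees with $\chi$ on units, and $\chi_p(p)=1$. Let $\ee=\prod_v\ee_v$ be the character of $\A/\Q$ with $\ee_\infty(x)=\exp(2\pi ix/p)$. Then $\ee_\ell$ has conductor $\Z_\ell$ for $\ell\neq p$, and $\ee_p(x)=\exp(-2\pi ix/p)$ for $x\in\Z$.

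\subsection{Endoscopic Groups}

Let $\hat T$ be the dual torus, a maximal torus in the adjoint group $\hat G$. For $s\in\hat T$, put $R_s=\{\alpha\in R\mid\alpha^\vee(s)=1\}$ and $R_s^+=R_s\cap R^+$. Write $W_s$ for the Weyl group of $R_s$, and let
\begin{equation*}
A_s=\{w\in W\mid w(s)=s,\ w(R_s^+)=R_s^+\}.
\end{equation*}
The stabilizer of $s$ in $W$ is $W_s\rtimes A_s$, and $A_s$ is the component group of the centralizer of $s$ in $\hat G$. If $\tilde s$ is a lift of $s$ to the simply connected cover $\hat G_{\simp}$, then $w\mapsto w(\tilde s)\tilde s^{-1}$ embeds $A_s$ in the center of $\hat G_{\simp}$. Since $-1\in W$, this center is killed by $2$.

An endoscopic datum for $G$ over $\Q$ is given by an element $s$ and a homomorphism $\Gal(\ol\Q/\Q)\to A_s$. Its group of outer automorphisms is $A_s$. If it is unramified away from $p$, then the homomorphism factors through $\Gal(E/\Q)$, and so is specified by an element $w\in A_s$. Write $H_{s,w}$ for the endoscopic group. It is quasisplit with roots $R_s$, and complex conjugation acts on its based root datum by $w^{(p-1)/2}$.

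\begin{defn}
Let $\EE$ be the set of pairs $(s,w)$ with $s\in\hat T$, $w\in A_s$, and $-w^{(p-1)/2}\in W_s$.
\end{defn}

The condition says that $H_{s,w}(\R)$ has a compact maximal torus. It implies that the datum is elliptic. It also implies that $-1$ fixes $s$, so that $s^2=1$.

The simple roots of $G$ form a basis for the cocharacters of $\hat T_{\simp}$. Thus there is a unique subset $J\subseteq\Delta$ with
\begin{equation}\label{defJ}
w(\tilde s)\tilde s^{-1}=\prod_{\beta\in J}\beta(-1).
\end{equation}
It is empty exactly when $w=1$. We put $\kappa=|J|$ and
\begin{equation*}
\omega_{s,w}(t)=\prod_{\beta\in J}\chi(t_\beta).
\end{equation*}

\begin{lemma}\label{orth}
The roots in $J$ are mutually orthogonal, and $w$ is conjugate in $W$ to the product of the reflections in these roots.
\end{lemma}

\begin{proof}
The left side of (\ref{defJ}) is central, so it is unchanged if $s$ and $w$ are conjugated together. By \cite{Richardson} we may therefore assume that $w$ is the longest element of the Weyl group of a subset $J'\subseteq\Delta$, and acts by $-1$ on its span. The element $w$ still fixes $s$ and preserves some positive system in $R_s$.

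Let $\beta$ be a root in the span of $J'$. Since $w\beta=-\beta$, we have $\beta^\vee(s)^2=1$ and $\beta\notin R_s$. Hence $\beta^\vee(s)=-1$. So the sum of two such coroots is never a coroot, and $J'$ consists of orthogonal roots. Applying the reflections in turn gives $w(\tilde s)=\tilde s\prod_{\beta\in J'}\beta(-1)$, whence $J'=J$.
\end{proof}

\subsection{Levi Subgroups and $L$-values}\label{levis}

Let $(s,w)\in\EE$, and let $M$ be a standard Levi subgroup of $H=H_{s,w}$ over $\Q$. Write $R_M^+$ and $W_M$ for its positive roots and Weyl group, and $A_M$ for the maximal $\Q$-split torus in its center. Put $n^H_M=[N_H(M)(\Q):M(\Q)]$. Say that $M$ is \emph{cuspidal} if $M/A_M$ has a maximal torus which is anisotropic over $\R$. In that case let $q(M)$ be half the dimension of the symmetric space of $M_{\der}(\R)$.

Since $p\nmid 2|W|$, the $W_M$-invariant polynomials on $\ft$ over $\Z_p$ are freely generated by homogeneous elements $P_1,\ldots,P_n$, whose Jacobian is a unit times $\prod_{\alpha\in R_M^+}\alpha$ (see \cite{Demazure}). We may choose them with $wP_i=\pm P_i$. Let $d_i$ be the degree of $P_i$, so that $2\sum_i d_i=\dim M+n$. Put $\chi_i=1$ or $\chi_i=\chi$ according as the sign is $+$ or $-$.

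The map $\ft\to\ft/W_M$ is \'etale in characteristic zero at the $w$-fixed point $\rho_M^\vee$. Comparing tangent spaces and using Lemma \ref{orth}, we see that exactly $\kappa$ of the $\chi_i$ equal $\chi$.

\begin{defn}
Let
\begin{equation*}
\Lambda(M)=\prod_{\chi_i=1}(p^{d_i}-1)\,|\zeta(1-d_i)|\ \prod_{\chi_i=\chi}|L(1-d_i,\chi)|.
\end{equation*}
\end{defn}

Suppose that $M$ is cuspidal. Up to an element of $W_M$, complex conjugation then acts on $\ft$ by $1$ on the Lie algebra of $A_M$ and by $-1$ on its orthogonal complement. So $\dim A_M$ of the pairs $(d_i,\chi_i)$ are equal to $(1,1)$, and the others satisfy
\begin{equation}\label{parity}
\chi_i(-1)=(-1)^{d_i}.
\end{equation}

\subsection{Measures and Orbital Integrals}

A reductive group $M$ has, over an algebraic closure, an invariant form of top degree which generates such forms on a Chevalley model over $\Z$. It is unique up to sign, so its square is rational. Its absolute values give Haar measures on $M(\Q_v)$ and $\fm(\Q_v)$. We use these measures for all groups, including tori.

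For $X\in\fm(\Q_p)$ regular semisimple, with centralizer $T_X$ and Weyl discriminant $D(X)$, put
\begin{equation*}
O(X,\varphi)=|D(X)|^{1/2}\int_{T_X(\Q_p)\backslash M(\Q_p)}\varphi(x^{-1}Xx)\,dx.
\end{equation*}
Let $SO(X,\varphi)$ be the sum of these over the stable class of $X$. For $M$ as in Section \ref{levis}, the $P_i$ identify the regular semisimple stable classes with the complement of the discriminant locus in
\begin{equation}\label{base}
\fc_M(\Q_p)=\prod_{\chi_i=1}\Q_p\times\prod_{\chi_i=\chi}\sqrt{p^*}\,\Q_p.
\end{equation}
Give this space the measure $da=|dP_1\cdots dP_n|$. A factor $\Z_p$ then has mass $1$, and a factor $\sqrt{p^*}\,\Z_p$ has mass $p^{-1/2}$. The Weyl integration formula says that $SO(a,\varphi)\,da$ is the pushforward of $\varphi(X)\,dX$. In particular
\begin{equation}\label{weyl}
\int_{\fm(\Q_p)}\varphi(X)\,dX=\int_{\fc_M(\Q_p)}SO(a,\varphi)\,da.
\end{equation}
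For $M=G$ we write $\fc=\ft/W$, and $\ch:\fg\to\fc$ for the characteristic map.

Our form on $\ft$ extends uniquely to an invariant form on $\fm$, whose determinant in a Chevalley basis is a $p$-adic unit. Since $\ee_p$ has conductor $p\Z_p$, the unitary Fourier transform is
\begin{equation}\label{FT}
\hat\varphi(Y)=p^{\dim M/2}\int_{\fm(\Q_p)}\varphi(X)\,\ee_p((X,Y))\,dX.
\end{equation}

We write $f_M$ and $\varphi_M$ for the normalized constant terms of functions on $H$ and $\fh$. Three standard facts will be used. Taking constant terms preserves normalized stable orbital integrals. On Lie algebras it commutes with the Fourier transform \cite{W95}. Finally, the stable orbital integral of a function at a semisimple element is determined by those at nearby regular elements (Section 3 of \cite{K88}); this applies in particular to its value at the identity.

\subsection{Pseudocoefficients}

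Let $f_\pi$ be a pseudocoefficient \cite{CD} of the discrete series representation $\pi$. It has trace $1$ on $\pi$, and trace $0$ on every other standard module. We regard the infinitesimal character $\lambda$ of $\pi$ as a dominant regular element of $X^*(T)$. The next lemma is known; see \cite{Hiraga}.

\begin{lemma}\label{isolate}
If $\pi$ is sufficiently regular, then $\tr\pi'(f_\pi)=0$ for every irreducible unitary $\pi'\not\cong\pi$.
\end{lemma}

\begin{proof}
The trace is the coefficient of $\pi$ when $\pi'$ is expanded in standard modules. Suppose it is nonzero. Then $\pi'$ has infinitesimal character $\lambda$. By \cite{SR} it is cohomologically induced from a character of the Levi factor $L$ of a $\theta$-stable parabolic. Inducing the expansion of this character, we see that $\pi$ is induced from a discrete series representation of $L$ with the same infinitesimal character. So the Harish-Chandra parameter of $\pi$ takes the value $1$ on a system of simple coroots of $L$. By hypothesis these are all compact. Then $L$ is compact and $\pi'\cong\pi$.
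\end{proof}

\section{Transfer}\label{transfer}

We collect here the facts about transfer which we need. Since $G$ is simply connected, each endoscopic datum admits an embedding ${}^LH\to{}^LG$, and we fix one. The pinning and $\ee$ define a Whittaker datum at every place. We normalize the transfer factors of \cite{LS} by these data, as in Section 5.3 of \cite{KS}; their product is then the canonical global factor. We omit $\Delta_{IV}$, which is absorbed in the normalization of orbital integrals.

\subsection{Equivariance and the Primes $\ell\neq p$}\label{equiv}

Conjugating an element of $G(\Q_v)$ by $x\in G_{\ad}(\Q_v)$ multiplies its transfer factors by the value at $x$ of a character. This character is dual to the homomorphism from the Galois group to $A_s\subset Z(\hat G_{\simp})$ (see I.2.7 in \cite{MW}). For $H=H_{s,w}$ and $x\in T_{\ad}(\Q_p)$, it follows from (\ref{defJ}) that the multiplier is
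\begin{equation}\label{mult}
\prod_{\beta\in J}\chi_p(\beta(x)).
\end{equation}

Let $f_\ell$ be the characteristic function of $G(\Z_\ell)$ divided by its volume. If $H$ ramifies at $\ell$, then the character above is nontrivial on $T_{\ad}(\Z_\ell)$, so $f_\ell$ has transfer $0$. Otherwise the fundamental lemma (\cite{Ngo}, \cite{Hales}) applies, and $f_\ell^H$ is the unit of a spherical Hecke algebra. If our embedding of $L$-groups is ramified at $\ell$, this unit must be multiplied by a character of $H(\Q_\ell)$. In either case
\begin{equation}\label{unit}
(f_\ell^H)_M(1)=\vol(M(\Z_\ell))^{-1}.
\end{equation}

\subsection{The Real Place}

The parameter of $\pi$ may be taken to be $z\mapsto(z/\ol z)^\lambda$ on $\C^\times$. Its centralizer is then $\hat T[2]$. Shelstad attaches to $\pi$ a character $\lip\cdot,\pi\rip$ of this group, which is trivial if $\pi$ is generic for our Whittaker datum.

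The transfer $f_\pi^H$ may be taken to be zero unless $H(\R)$ has a compact maximal torus. Suppose that $(s,w)\in\EE$, and let $W^s$ be the set of $u\in W$ with $u\lambda$ dominant for $R_s^+$. The discrete series packets of $H(\R)$ which transfer to that of $\pi$ are indexed by $W^s$. The packet $\Pi_u$ has an infinitesimal character agreeing with $u\lambda$ on the coroots of $H$. We may take $f^H_\pi$ to be stable cuspidal, with
\begin{equation}\label{shelstad}
\sum_{\sigma\in\Pi_u}\tr\sigma(f_\pi^H)=\lip u^{-1}s,\pi\rip,
\end{equation}
and with trace $0$ on all other tempered packets. (See \cite{Shelstad}, and Section 5.6 of \cite{Kaletha}.)

\subsection{Lie Algebras}

At $p$, the transfer factors near the identity agree under $\exp$ with transfer factors for $\fh(\Q_p)$ and $\fg(\Q_p)$. These also obey (\ref{mult}). Let $T_H$ be the maximal torus in a rational Borel subgroup of $H$.

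\begin{prop}[Kottwitz, Theorem 5.1 of \cite{K99}]\label{kostantfactor}
On related regular semisimple elements $X_H\in\fh(\Q_p)$ and $X\in\sum_{\alpha\in\Delta}X_{-\alpha}+\fb(\Q_p)$, the transfer factor attached to the pinning is $1$. Thus the Whittaker normalized factor there is the constant
\begin{equation*}
\varepsilon=\varepsilon\bigl(\tfrac12,X^*(T)_\C-X^*(T_H)_\C,\ee_p\bigr).
\end{equation*}
\end{prop}

For a quadratic space $V$ over $\Q_p$, write $\gamma(V)$ for the Weil index of $X\mapsto\ee_p((X,X)/2)$.

\begin{prop}[Waldspurger \cite{W97}, Ng\^o \cite{Ngo}; see Theorem 4.1.3 of \cite{KV}]\label{wald}
Every $\varphi\in C_c^\infty(\fg(\Q_p))$ has a transfer $\varphi^H$. The Fourier transform of $\varphi^H$ is a transfer of $\gamma(\fg)\gamma(\fh)^{-1}\hat\varphi$.
\end{prop}

\section{The Stable Trace Formula}\label{formula}

\subsection{Arthur's $\Phi$-Function}

Let $M$ be a cuspidal Levi subgroup of $H=H_{s,w}$, and $T_M$ an elliptic maximal torus of $M_\R$. For a discrete series packet $\Pi$ of $H(\R)$, put $\Theta_\Pi=(-1)^{q(H)}\sum_{\sigma\in\Pi}\Theta_\sigma$. The function
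\begin{equation*}
\Phi_M(\gamma,\Theta_\Pi)=|\det(1-\Ad(\gamma);\fh/\fm)|^{1/2}\,\Theta_\Pi(\gamma)
\end{equation*}
extends continuously to $T_M(\R)$ \cite{A89}. If the infinitesimal character of $\Pi$ agrees with the dominant weight $\lambda$ on the coroots of $H$, we write $\Phi_M(\lambda)$ for the value at $1$.

Identify $T_M$ with $T$ over $\C$, using a Borel subgroup contained in a parabolic subgroup with Levi factor $M$. Let $R_L$ be the system of real roots of $T_M$ in $H$, with Weyl group $W_L$. Put $q(L)=\frac12(|R_L^+|+\operatorname{rank}R_L)$.

\begin{prop}[Spallone \cite{SpallonePhi}]\label{phi}
We have
\begin{equation*}
\Phi_M(\lambda)=(-1)^{q(L)}|W_L|\sum_u\det(u)\prod_{\alpha\in R_M^+}\frac{\lip u\lambda,\alpha^\vee\rip}{\lip\rho_M,\alpha^\vee\rip},
\end{equation*}
summed over the $u\in W_s$ for which $u\lambda$ is dominant for both $R_L^+$ and $R_M^+$.
\end{prop}

We abbreviate the inner sum in Theorem \ref{main} as
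\begin{equation}\label{defF}
F_H(\lambda)=\sum_M\frac{(-1)^{q(H)+q(M)+\dim A_M}}{n^H_M}\,\Lambda(M)\,\Phi_M(\lambda).
\end{equation}

\subsection{The Multiplicity Formula}

Write $\tau(M)$ for the Tamagawa number of $M$, and $k(M)$ for the order of the image of $H^1(\R,T_{M,\simp})$ in $H^1(\R,T_M)$. Let $\ol M$ be the inner form of $M_\R$ which is anisotropic modulo $A_M$, and put
\begin{equation*}
\ol v(M)=e(\ol M)\vol\bigl(\ol M(\R)/A_M(\R)^+\bigr).
\end{equation*}
The Kottwitz sign $e(\ol M)$ is $(-1)^{q(M)}$ for quasisplit $M$. The measure on $A_M(\R)^+$ is normalized by the lattice of rational characters of $M$, as in the definition of $\tau(M)$. Adelic groups carry Tamagawa measures.

For $f=f_\infty f^\infty$ on $H(\A)$ with $f_\infty$ stable cuspidal, Kottwitz's distribution is
\begin{equation*}
ST^H(f)=\sum_M\frac{(-1)^{\dim A_M}\,\tau(M)k(M)}{n^H_M\,k(H)}\sum_\gamma\frac{SO_\gamma(f_M^\infty)}{\ol\iota^M(\gamma)\,\ol v(M_\gamma^\circ)}\sum_\Pi\Phi_M(\gamma^{-1},\Theta_\Pi)\Theta_\Pi(f_\infty).
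\end{equation*}
(See Section 5.4 of \cite{Morel}.) Here $M$ runs over the $H(\Q)$-classes of cuspidal Levi subgroups, and $\Pi$ over discrete series packets. The element $\gamma$ runs over the semisimple stable classes in $M(\Q)$ which are elliptic in $M(\R)$. We have written $SO_\gamma$ for the stable orbital integral over the finite adeles, and $\ol\iota^M(\gamma)=|(M_\gamma/M_\gamma^\circ)(\Q)|$.

\begin{prop}[Arthur, Kottwitz, Peng]\label{STF}
Let $\pi$ be sufficiently regular, and let $f^\infty\in C_c^\infty(G(\A_f))$. The trace of $f^\infty$ on $\Hom_{G(\R)}(\pi,L^2(G(\Q)\backslash G(\A)))$ is equal to
\begin{equation*}
\sum_H\tau(H)^{-1}|A_s|^{-1}\,ST^H\bigl((f_\pi f^\infty)^H\bigr),
\end{equation*}
summed over the classes of endoscopic data for which $H(\R)$ has a compact maximal torus.
\end{prop}

This is the conjecture of \cite{Spallone}, proved in \cite{Peng}. The displayed sum is Arthur's invariant distribution at $f_\pi f^\infty$. This follows from the stabilization \cite{A03}, which rests on the weighted fundamental lemma, and from Peng's evaluation of the stable terms at stable cuspidal functions. By Section 3 of \cite{A89}, the invariant distribution is the trace of $f_\pi f^\infty$ on the discrete spectrum. The multiplicity formula in \cite{Peng} is stated for regular highest weight. That hypothesis serves only to isolate $\pi$ in this trace, which is done here by Lemma \ref{isolate}.

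\section{The Place $p$}\label{atp}

\subsection{The Test Functions}

Lift each $t_\alpha$ to $\Z_p^\times$, and put
\begin{equation*}
Y_t=\sum_{\alpha\in\Delta}t_\alpha b_\alpha^{-1}X_{-\alpha}.
\end{equation*}
Let $I^+\subset G(\Z_p)$ be the preimage of $U(\Fp)$. Let $\ii^+$ and $\ii$ be the preimages in $\fg(\Z_p)$ of $\mathfrak u(\Fp)$ and $\fb(\Fp)$. Write $K_j$ for the kernel of $G(\Z_p)\to G(\Z/p^j)$. We treat two cases together.

\emph{Level $p$.} Let $f_p$ be $\vol(I^+)^{-1}\psi_t$ on $I^+$, and zero elsewhere.

\emph{Level $p^r$, with $r\geq2$.} Let $Y\in Y_t+\fb(\Z_p)$. Define a character of $K_{r-1}/K_r\cong\fg(\Fp)$ by
\begin{equation*}
\psi_Y(\exp(p^{r-1}X))=\ee_p(-(Y,X)).
\end{equation*}
Let $f_p$ be $\vol(K_{r-1})^{-1}\psi_Y$ on $K_{r-1}$, and zero elsewhere. Only the reduction of $Y$ matters, and every regular element of $\fg(\Fp)$ is $G(\Fp)$-conjugate to such a reduction for some $t$.

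Normalize the valuation $v$ of $\ol\Q_p$ by $v(p)=1$.

\begin{lemma}\label{exp}
The exponential is a bijection from $\ii^+$ to $I^+$, and $\psi_t(\exp X)=\ee_p(-(Y_t,X))$. Every eigenvalue $z$ of an element of $I^+$, in an algebraic representation of $G$, satisfies $v(z-1)\geq1/h_G$.
\end{lemma}

\begin{proof}
Let $\varpi^{h_G}=p$ and $\mathcal O=\Z_p[\varpi]$. Let $K'$ be the kernel of reduction modulo $\varpi$ in $G(\mathcal O)$. Positive roots have heights between $1$ and $h_G-1$. So $I^+$ is the set of elements of $G(\Q_p)$ which $\Ad(\rho^\vee(\varpi))$ carries into $K'$, and $\ii^+$ is the set of elements of $\fg(\Q_p)$ which it carries into $\varpi\fg(\mathcal O)$. This gives the last statement.

We have $v(\varpi)>1/(p-1)$. Therefore $\exp$ and $\log$ are inverse bijections between $\varpi\fg(\mathcal O)$ and $K'$, and $\exp X\equiv1+X$ modulo $\varpi^2$. They commute with conjugation and preserve rationality. The reductions of the simple root coordinates can be read off modulo $\varpi^2$, and the first statement follows.
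\end{proof}

\subsection{The Transfer at the Identity}

Let $(s,w)\in\EE$, and let $M$ be a Levi subgroup of $H=H_{s,w}$ with degrees $d_i$. In level $p^r$, let $\nu_M(Y)$ be the number of $w$-fixed points of $(\ft/W_M)(\Fp)$ which lie over the reduction of $\ch(Y)$. Put
\begin{equation*}
\mathcal R_M=p^{(r-2)N+(r-1)\sum d_i-n+\kappa}\,\nu_M(Y).
\end{equation*}
In level $p$, put $\mathcal R_M=1$.

\begin{prop}\label{local}
In both cases,
\begin{equation*}
(f_p^H)_M(1)=\omega_{s,w}(t)\,p^{\sum d_i-\kappa/2}\,\mathcal R_M.
\end{equation*}
\end{prop}

\begin{proof}
\emph{Step 1: Passage to the Lie algebra.} Let $\varphi$ be $f_p\circ\exp$ on $\ii^+$, and zero elsewhere. By Lemma \ref{exp}, the orbital integrals of $f_p$ near $1$ agree with those of $\varphi$ near $0$. The same is then true of the stable orbital integrals of $(f_p^H)_M$ and $(\varphi^H)_M$. Hence $(f_p^H)_M(1)=(\varphi^H)_M(0)$. Fourier inversion on $\fm$ and (\ref{weyl}) give
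\begin{equation}\label{inversion}
(f_p^H)_M(1)=p^{\dim M/2}\int_{\fc_M(\Q_p)}SO\bigl(a,\widehat{\varphi^H}\bigr)\,da.
\end{equation}
We compute the integrand with Proposition \ref{wald}.

The support of $\varphi$ is a lattice with the same volume as the support of $f_p$. The annihilators of $\ii^+$ and $p^{r-1}\fg(\Z_p)$ with respect to $\ee_p$ are $\ii$ and $p^{2-r}\fg(\Z_p)$. By (\ref{FT}), $\hat\varphi$ is therefore $p^{\dim G/2}$ times the characteristic function of
\begin{equation*}
C=Y_t+\ii\qquad\text{or}\qquad C=p^{1-r}(Y+p\fg(\Z_p)),
\end{equation*}
respectively.

\emph{Step 2: The stable orbital integrals of $\hat\varphi$.} Kostant's theory holds over $\Z_p$ (see \cite{Riche}, \cite{AFV}). There is an affine subspace $S\subset Y_t+\fb$ such that the action map $U\times S\to Y_t+\fb$ and the map $\ch:S\to\fc$ are isomorphisms, and the action map $G\times S\to\fg$ is smooth.

In particular $\ch$ is smooth along $Y_t+\fb$. So for $Y'\in Y_t+\fb(\Z_p)$, it pushes the measure on $Y'+p\fg(\Z_p)$ forward to $p^{n-\dim G}=p^{-2N}$ times the measure on the residue class of $\ch(Y')$. Each point of $\fc(\Fp)$ has $p^N$ preimages in $Y_t+\fb(\Fp)$. Hence the measure on $Y_t+\ii$ pushes forward to $p^{-N}$ times the measure on $\fc(\Z_p)$. Dilation by $p^{1-r}$ multiplies volumes in $\fg$ by $p^{(r-1)(2N+n)}$, and volumes in $\fc$ by $p^{(r-1)(N+n)}$.

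It follows that $SO(\cdot,\hat\varphi)$ is $c$ times the characteristic function of $\ch(C)$, where
\begin{equation*}
c=p^{n/2}\qquad\text{or}\qquad c=p^{n/2+(r-2)N},
\end{equation*}
respectively.

\emph{Step 3: The transfer factor.} By smoothness and Hensel's lemma, every element of $Y_t+\ii$ is $G(\Z_p)$-conjugate to an element of $Y_t+\fb(\Z_p)$. So every element of $C$ is $G(\Q_p)$-conjugate to an element of $p^{1-r}Y_t+\fb(\Q_p)$, with $r=1$ in level $p$. This set is the image of $\sum X_{-\alpha}+\fb(\Q_p)$ under the element $x\in T_{\ad}(\Q_p)$ with $\alpha(x)=p^{r-1}b_\alpha t_\alpha^{-1}$ for $\alpha\in\Delta$. By Proposition \ref{kostantfactor} and (\ref{mult}), the transfer factor on $C$ has the constant value
\begin{equation*}
\varepsilon\,\omega_{s,w}(t)\prod_{\beta\in J}\chi(b_\beta).
\end{equation*}

Let $\mathcal G=p^{-1/2}\sum_{u\in\Fp}\chi(u)\ee_p(u)$. This is the root number $\varepsilon(\frac12,\chi_p,\ee_p)$. By Lemma \ref{orth}, $X^*(T)_\C-X^*(T_H)_\C$ is $\kappa$ times $1-\chi_p$. Therefore $\varepsilon=\mathcal G^{-\kappa}$.

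The orthogonal complements of $\ft$ in $\fg$ and of $\ft_H$ in $\fh$ are hyperbolic. If $\ft^\pm$ are the eigenspaces of $w$ on $\ft(\Q_p)$, then $\ft_H(\Q_p)=\ft^+\oplus\sqrt{p^*}\,\ft^-$. By Lemma \ref{orth}, the quadratic form $(X,X)/2$ on $\ft^-$ is equivalent to $\sum_{\beta\in J}b_\beta x_\beta^2$. For a unit $b$, the Weil index of $\ee_p(bx^2)$ is $\chi(b)\mathcal G$, and that of $\ee_p(bp^*x^2)$ is $1$. Thus
\begin{equation*}
\gamma(\fg)\gamma(\fh)^{-1}=\mathcal G^\kappa\prod_{\beta\in J}\chi(b_\beta).
\end{equation*}
The product of this with the transfer factor is $\omega_{s,w}(t)$.

\emph{Step 4: The volume.} Let $\Omega\subset\fc_M(\Q_p)$ be the preimage of $\ch(C)$. By Steps 2 and 3, the integrand of (\ref{inversion}) is, almost everywhere, $c\,\omega_{s,w}(t)$ on $\Omega$ and zero off $\Omega$. So
\begin{equation*}
(f_p^H)_M(1)=\omega_{s,w}(t)\,p^{\dim M/2}\,c\,\vol(\Omega).
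\end{equation*}

The map $\ft/W_M\to\ft/W$ is finite over $\Z_p$. In level $p$, the set $\Omega$ therefore consists of the points of (\ref{base}) with integral coordinates, and has volume $p^{-\kappa/2}$. Reduction modulo $\sqrt{p^*}$ maps these points onto the $w$-fixed points of $(\ft/W_M)(\Fp)$, with fibres of volume $p^{-\kappa/2-(n-\kappa)}$. In level $p^r$, the set $\Omega$ is the dilate of a union of $\nu_M(Y)$ such fibres, and dilation multiplies its volume by $p^{(r-1)\sum d_i}$. Since $\dim M+n=2\sum d_i$, the proposition follows.
\end{proof}

\section{Volumes}\label{volumes}

From now on $f^\infty=f_p\prod_{\ell\neq p}f_\ell$. Fix $(s,w)\in\EE$ and a cuspidal Levi subgroup $M$ of $H=H_{s,w}$. Write $f^{\infty,H}_M$ for the constant term of the transfer of $f^\infty$.

\begin{lemma}\label{onlyone}
Let $\gamma\in M(\Q)$ be semisimple, and elliptic in $M(\R)$. If $SO_\gamma(f_M^{\infty,H})\neq0$, then $\gamma=1$.
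\end{lemma}

\begin{proof}
At each prime $\ell$, including $p$, there are $G$-regular elements arbitrarily near $\gamma$ with nonzero stable orbital integral. So the image of $\gamma$ in $T/W$ lies in the image of the support of $f_\ell$.

Conjugate $\gamma$ into $T(\ol\Q)$, and let $\xi\in X^*(T)$. Then $\xi(\gamma)$ is an algebraic unit, and $v(\xi(\gamma)-1)\geq1/h_G$ by Lemma \ref{exp}. In particular the rational characters of $M$ take the values $\pm1$ on $\gamma$. As $M$ is cuspidal and $\gamma$ is elliptic, $\gamma$ lies in a compact subgroup of $M(\R)$. So all conjugates of $\xi(\gamma)$ have absolute value $1$, and it is a root of unity. But a root of unity $z\neq1$ has $v(z-1)\leq1/(p-1)<1/h_G$. Thus $\xi(\gamma)=1$ for all $\xi$.
\end{proof}

Write $T_M(\R)\cong(\R^\times)^{n_1}\times(\C^\times)^{n_2}\times(S^1)^{n_3}$. Then $n=n_1+2n_2+n_3$ and $\dim A_M=n_1+n_2$, and $H^1(\R,T_M)$ has order $2^{n_3}$. The next computation is of the same kind as those in \cite{Gross97}.

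\begin{prop}\label{mass}
With the Tamagawa measure on $M(\A)$,
\begin{equation*}
\ol v(M)^{-1}f^{\infty,H}_M(1)=(-1)^{q(M)}\,\omega_{s,w}(t)\,2^{-n_3}\,\Lambda(M)\,\mathcal R_M.
\end{equation*}
\end{prop}

\begin{proof}
By the product formula, our local measures give the Tamagawa measure once the usual convergence factors are inserted. These factors correspond to the indices with $d_i=1$. For $\ell\neq p$ we have
\begin{equation*}
\vol(M(\Z_\ell))=\ell^{-\dim M}|M(\mathbb F_\ell)|=\prod_i(1-\chi_i(\ell)\ell^{-d_i}).
\end{equation*}
Let $L^*(d_i,\chi_i)$ be the value at $d_i$ of the $L$-function with its Euler factor at $p$ removed, or its residue if there is a pole. Then (\ref{unit}) and Proposition \ref{local} give
\begin{equation}\label{finitepart}
f_M^{\infty,H}(1)=\omega_{s,w}(t)\,\mathcal R_M\,p^{-\kappa/2}\prod_ip^{d_i}L^*(d_i,\chi_i).
\end{equation}

The quotient $\ol M(\R)/T_M(\R)$ is the flag manifold of the compact group $\ol M_{\der}(\R)$. By \cite{Macdonald} it has volume $\prod_i(2\pi)^{d_i-1}/(d_i-1)!$. Since $M$ is cuspidal, the characters of $T_M$ defined over $\R$ are exactly the rational characters of $M$. Hence $T_M(\R)/A_M(\R)^+$ has volume $2^{n_1}(2\pi)^{n_2+n_3}$, and
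\begin{equation}\label{realpart}
|\ol v(M)|=2^{n_1}\prod_{(d_i,\chi_i)\neq(1,1)}\frac{(2\pi)^{d_i}}{(d_i-1)!}.
\end{equation}

Now divide (\ref{finitepart}) by (\ref{realpart}). Each of the $n_1+n_2$ pairs $(1,1)$ contributes $p-1=2(p-1)|\zeta(0)|$. The other $n_2+n_3$ pairs satisfy (\ref{parity}), and the functional equations read
\begin{align*}
\frac{(d-1)!}{(2\pi)^d}\,p^dL^*(d,1)&=\tfrac12(p^d-1)|\zeta(1-d)|,\\
\frac{(d-1)!}{(2\pi)^d}\,p^{d-1/2}L^*(d,\chi)&=\tfrac12|L(1-d,\chi)|.
\end{align*}
There are $\kappa$ pairs of the second kind, which accounts for $p^{-\kappa/2}$. The exponent of $2$ is $(n_1+n_2)-(n_2+n_3)-n_1=-n_3$.
\end{proof}

\begin{lemma}\label{constants}
We have $\tau(M)k(M)2^{-n_3}=\tau(H)k(H)2^{-n}$.
\end{lemma}

\begin{proof}
Let $\pi_1(M)$ be the quotient of $X_*(T)$ by the coroot lattice of $M$, and let $\sigma$ be complex conjugation. Taking coinvariants gives an exact sequence
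\begin{equation*}
X_*(T_{M,\simp})_\sigma\to X_*(T_M)_\sigma\to\pi_1(M)_\sigma\to0.
\end{equation*}
The first group is finite, so the sequence of torsion subgroups is also exact. By Tate--Nakayama duality, $2^{n_3}/k(M)=|(\pi_1(M)_\sigma)_{\mathrm{tors}}|$.

Next, $\ker^1(\Q,Z(\hat M))$ is trivial. Indeed a locally trivial class vanishes over $E$ by the Chebotarev theorem. It therefore comes from $\Gal(E/\Q)=\Gal(E_p/\Q_p)$, and is detected at $p$. By \cite{K88} we obtain $\tau(M)=|(\pi_1(M)_w)_{\mathrm{tors}}|$.

If $p\equiv3\pmod4$, then $\sigma$ acts on $\pi_1(M)$ as $w$, and $\tau(M)k(M)2^{-n_3}=1$. If $p\equiv1\pmod4$, then $\sigma$ acts trivially, and cuspidality implies that $(1-w)\pi_1(M)$ is finite. In this case $\tau(M)k(M)2^{-n_3}=|(1-w)\pi_1(M)|^{-1}$. The surjection $\pi_1(M)\to\pi_1(H)$ has torsion-free kernel, so it maps $(1-w)\pi_1(M)$ isomorphically onto $(1-w)\pi_1(H)$. In both cases the quantity is independent of $M$, and for $M=H$ we have $n_3=n$.
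\end{proof}

\section{Final Form}\label{final}

Let $r\geq2$ and $Y\in Y_t+\fb(\Z_p)$. Write $m(\pi,\psi_Y)$ for the multiplicity of $\pi$ in the square integrable functions with $\phi(\gamma x)=\psi_Y(\gamma)\phi(x)$ for $\gamma\in\Gamma(p^{r-1})$.

\begin{thm}\label{higher}
For $\pi$ sufficiently regular, $m(\pi,\psi_Y)$ is given by the formula of Theorem \ref{main}, with $\Lambda(M)$ replaced by $\Lambda(M)\mathcal R_M$.
\end{thm}

\subsection{Proof of Theorems \ref{main} and \ref{higher}}

\begin{proof}
By strong approximation, the functions defining $m(\pi,\psi_t)$ are the functions on $G(\Q)\backslash G(\A)$ which are right invariant under $G(\Z_\ell)$ for $\ell\neq p$, and transform under $I^+$ by $\psi_t^{-1}$. The function $f^\infty$ acts as the projection onto these. So $m(\pi,\psi_t)$ is the trace in Proposition \ref{STF}.

By Section \ref{equiv}, only the data coming from $\EE$ contribute. By Lemma \ref{onlyone}, only the terms with $\gamma=1$ survive. Using (\ref{shelstad}), Proposition \ref{mass} and Lemma \ref{constants}, we find that the datum $(s,w)$ contributes
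\begin{equation*}
2^{-n}|A_s|^{-1}\,\omega_{s,w}(t)\sum_{u\in W^s}\lip u^{-1}s,\pi\rip\,F_{H_{s,w}}(u\lambda).
\end{equation*}

For $u\in W^s$, put $(s',w')=(u^{-1}s,u^{-1}wu)$. Then $u^{-1}R_s^+=R_{s'}^+$. So $(s',w')\in\EE$ and $F_{H_{s,w}}(u\lambda)=F_{H_{s',w'}}(\lambda)$. Also $\omega_{s',w'}=\omega_{s,w}$. The set $W^s$ represents $W_s\backslash W$, and $A_s$ is abelian. Hence each pair in $\EE$ defining the same class of endoscopic data as $(s,w)$ arises from exactly $|A_s|$ elements $u$. Summing over the classes gives Theorem \ref{main}. The proof of Theorem \ref{higher} is the same, with the factors $\mathcal R_M$ retained.
\end{proof}

\subsection{Proof of Theorem \ref{asym}}

\begin{proof}
We first show that (3) holds exactly when $\EE$ contains a pair with $w\neq1$. If $p\equiv3\pmod4$, such a pair exists if and only if $-1\notin W_s$ for some involution $s\in\hat T$. If $p\equiv1\pmod4$, it exists if and only if some involution has $-1\in W_s$ and $A_s\neq1$. When $G$ has trivial center, every $A_s$ is trivial. In the other cases the centralizers of involutions in $\hat G$ are as follows.
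\begin{center}
\begin{tabular}{l|l|l|l}
$G$ & identity component, up to isogeny & $A_s\neq1$ & $-1\in W_s$\\ \hline
$C_n$, $n\geq1$ & $\SO_{2a+1}\times\SO_{2b}$, $b\geq1$ & yes & iff $b$ is even\\
$B_n$ & $\Sp_{2a}\times\Sp_{2b}$, $a,b\geq1$ & iff $a=b$ & yes\\
 & $\GL_n$ & yes & no\\
$D_n$, $n\geq4$ even & $\SO_{2a}\times\SO_{2b}$, $a,b\geq1$ & yes & iff $b$ is even\\
 & $\GL_n$ & yes & no\\
$E_7$ & $A_1\times D_6$ & no & yes\\
 & $A_7$ or $E_6\times\GL_1$ & yes & no
\end{tabular}
\end{center}
Here $a+b=n$. The claim follows by inspection.

Suppose that (3) fails. Apply Proposition \ref{STF} with $f_p$ inflated from an arbitrary function on $G(\Fp)$, and with $f_\ell$ as before. Only data with $w=1$ contribute. By Section \ref{equiv}, the trace is unchanged when $f_p$ is conjugated by $G_{\ad}(\Z_p)$. So (1) fails.

Suppose that (3) holds, and let $\omega$ be a nontrivial character of the form $\omega_{s,w}$. Fix $\lambda$. For an integer $j\geq2$, let $\pi_j$ be the discrete series representation with infinitesimal character $j\lambda$ which is generic for our Whittaker datum. By Theorem \ref{main}, the coefficient of $\omega$ in the function $t\mapsto m(\pi_j,\psi_t)$ is a nonempty sum of terms $2^{-n}F_H(j\lambda)$. By Proposition \ref{phi}, $\Phi_M(j\lambda)=j^{|R_M^+|}\Phi_M(\lambda)$. So each $F_H(j\lambda)$ is a polynomial in $j$ with leading coefficient $\Lambda(H)\Phi_H(\lambda)$, and this is positive by (\ref{parity}). For large $j$ the coefficient of $\omega$ is therefore positive, which gives (2).

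Finally, (2) implies (1), because $T_{\ad}(\Fp)$ permutes the $\psi_t$ transitively.
\end{proof}

{\bf Remark:} Let $p\equiv3\pmod4$. In type $B_n$ the only endoscopic group with $w\neq1$ has an anisotropic central torus, so every term depending on $t$ contains the factor $L(0,\chi)=h(-p)$. In type $E_7$ there are two such groups. Their main terms contain $L(-2,\chi)L(-4,\chi)L(-6,\chi)$ and $h(-p)L(-4,\chi)L(-8,\chi)$.

\section{The Case of $\Sp_{2g}$}\label{symplectic}

Let $G=\Sp_{2g}$, with simple roots $e_i-e_{i+1}$ and $2e_g$. Let $\pi$ be the holomorphic discrete series representation of weight $k$. We choose coordinates so that its Harish-Chandra parameter is $(\lambda_1,\ldots,\lambda_g)$. It is sufficiently regular when $k_g>g+1$, and $m(\pi,\psi_t)=\dim S_k(\Gamma_1(p),\psi_t)$ by \cite{Wallach}.

\subsection{Endoscopic Groups and Signs}

For $I\subseteq\{1,\ldots,g\}$, let $s_I\in\hat T[2]=\{\pm1\}^g$ have the entry $-1$ exactly at $I$. Put $b=|I|$ and $a=g-b$. The pairs $(s_I,w)\in\EE$ give the groups
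\begin{equation*}
H=\SO_{2b}^\eta\times\Sp_{2a},\qquad\eta\in\{1,\chi\},\quad\eta(-1)=(-1)^b,
\end{equation*}
with $b\geq1$ if $\eta=\chi$. Here $\SO_{2b}^\eta$ is quasisplit with discriminant character $\eta$. If $\eta=\chi$, then $w$ is the reflection in a long root, so $J=\{2e_g\}$. Thus $\omega_{s,w}(t)=\eta(t)$. The signs are
\begin{equation}\label{holsign}
\lip s_I,\pi\rip=\prod_{i\in I}(-1)^{i-1}.
\end{equation}

This is known (see \cite{Atobe}), but we recall why it holds for our Whittaker datum. The members of the packet have parameters $(\pm\lambda_1,\ldots,\pm\lambda_g)$. Changing the $i$th sign multiplies the character of $\hat T[2]$ by the $i$th coordinate. The generic member has parameter $\pm(\lambda_1,-\lambda_2,\lambda_3,\ldots)$, and we must see that the sign is $+$.

The sign is determined by the condition that the coadjoint orbit of the parameter meet the Kostant section of the Whittaker datum \cite{AA}. The elements $\sum_{\alpha\in\Delta}c_\alpha(X_{-\alpha}-X_\alpha)$ with all $c_\alpha>0$ are $T(\R)$-conjugate into that section. They are regular elliptic, being skew-symmetric tridiagonal matrices with nonzero off-diagonal entries. So they determine a single chamber. If the coefficient of the long root dominates, then the largest eigenvalue comes from the corresponding $\SL_2$. The sign of $\lambda_1$ is therefore the same as for $g=1$, where the holomorphic discrete series is generic for $\ee_\infty$.

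\subsection{An Exterior Algebra}

Let $\mathcal A_m$ be the space of functions of $\lambda_1>\cdots>\lambda_m>0$. For $F\in\mathcal A_b$ and $F'\in\mathcal A_a$ put
\begin{equation*}
(FF')(\lambda)=\sum_{|I|=b}\operatorname{sgn}(I)\,F(\lambda_I)F'(\lambda_{I^c}),\qquad\operatorname{sgn}(I)=(-1)^{b(b-1)/2}\prod_{i\in I}(-1)^{i-1}.
\end{equation*}
The sign is that of the shuffle which puts $I$ first. This makes $\prod_m\mathcal A_m$ an associative, graded commutative algebra. By (\ref{holsign}), Theorem \ref{main} says that $2^gm(\pi,\psi_t)$ is the value at $\lambda$ of the degree $g$ part of
\begin{equation}\label{genfun}
\sum_\eta\eta(t)\Bigl(\sum_b(-1)^{b(b-1)/2}F_{\SO_{2b}^\eta}\Bigr)\Bigl(\sum_aF_{\Sp_{2a}}\Bigr).
\end{equation}

We need the following elements. Let $Q_j\in\mathcal A_1$ be the function $\lambda^j$; products of these are determinants. The Weyl dimension polynomials of $\Sp_{2a}$ and $\SO_{2b}$ are
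\begin{equation*}
C_a=\frac{Q_{2a-1}\cdots Q_3Q_1}{\prod_{j=1}^a(2j-1)!},\qquad D_b=\frac{Q_{2b-2}\cdots Q_2Q_0}{\prod_{j=1}^{b-1}\frac{(2j)!}{2}},
\end{equation*}
so that $V_b=D_bC_{g-b}$. Let $Q_{\max},Q_{\min}\in\mathcal A_2$ be the functions $\lambda_1$ and $\lambda_2$. Then $Q_{\max}-Q_{\min}=Q_1Q_0$.

Let $E_m\in\mathcal A_m$ be the constant function $1$. Summing the signs of shuffles gives $E_2E_{2m}=(m+1)E_{2m+2}$ and $Q_0E_{2m}=E_{2m+1}$. Therefore
\begin{equation}\label{Es}
E_{2m}=E_2^m/m!,\qquad E_{2m+1}=Q_0E_2^m/m!.
\end{equation}
Finally, put $x=\Lambda(\GL_1)=(p-1)/2$ and $y=\Lambda(\GL_2)=xZ_1$.

\subsection{Levi Subgroups}

\begin{lemma}\label{Cterm}
Let $\mathbf C=\sum_{a\geq0}Z_aC_a$. Then
\begin{equation*}
\sum_aF_{\Sp_{2a}}=\mathbf C\,(1-xQ_0)\exp(x^2E_2-2yQ_{\min}).
\end{equation*}
\end{lemma}

\begin{proof}
The cuspidal Levi subgroups of $H=\Sp_{2a}$ are $M=\GL_1^i\times\GL_2^j\times\Sp_{2a'}$, with $a=i+2j+a'$. We have $\Lambda(M)=x^iy^jZ_{a'}$. The real roots have type $C_i\times A_1^j$, and $n^H_M=|W_L|=2^{i+j}i!$ up to the factor $j!$; precisely, $n^H_M=j!\,|W_L|$.

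The sum in Proposition \ref{phi} runs over the signed rearrangements of $\lambda$ of the following shape. The first $i$ entries are positive and decreasing, and so are the last $a'$. Each of the $j$ pairs between them has the form $(\lambda_c,\pm\lambda_d)$ with $\lambda_c>\lambda_d$. The two signs for a pair together contribute $(\lambda_c-\lambda_d)-(\lambda_c+\lambda_d)=-2\lambda_d$. So
\begin{equation*}
\Phi_M=(-1)^{q(L)}|W_L|\,E_i(-2Q_{\min})^jC_{a'}.
\end{equation*}

We have $q(H)=a(a+1)/2$, $q(M)=j+a'(a'+1)/2$, $q(L)=j+i(i+1)/2$, and $\dim A_M=i+j$. The sum of these four numbers is congruent to $i+ia'$ modulo $2$. Since $E_iC_{a'}=(-1)^{ia'}C_{a'}E_i$, the term of $M$ in (\ref{defF}) is
\begin{equation*}
Z_{a'}C_{a'}\cdot(-x)^iE_i\cdot(-2yQ_{\min})^j/j!.
\end{equation*}
Now sum over $a'$, $i$ and $j$, using (\ref{Es}).
\end{proof}

\begin{lemma}\label{Dterm}
Let
\begin{equation*}
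\mathbf D_1=1+\sum_{b\geq2}(p^b-1)\zeta(1-b)Z_{b-1}D_b,\qquad\mathbf D_\chi=\sum_{b\geq1}L(1-b,\chi)Z_{b-1}D_b.
\end{equation*}
Then
\begin{equation*}
\sum_b(-1)^{b(b-1)/2}F_{\SO_{2b}^\eta}=\mathbf D_\eta\exp(-x^2E_2+2yQ_{\max}).
\end{equation*}
\end{lemma}

\begin{proof}
The cuspidal Levi subgroups of $H=\SO_{2b}^\eta$ are $M=\GL_1^i\times\GL_2^j\times\SO_{2b'}^\eta$, where $b=i+2j+b'$, the number $i$ is even, and $b'\geq1$ if $\eta=\chi$. The real roots have type $D_i\times A_1^j$. The number $q(H)$ is even, while $q(M)$, $q(L)$ and $\dim A_M$ are all congruent to $j$ modulo $2$. An element of the Weyl group changes an even number of signs, so its determinant is the sign of its underlying permutation.

Suppose that $b'\geq1$. Then $n^H_M=2^{i+j}i!j!$. In Proposition \ref{phi} the sign of the last entry is fixed by parity, and does not affect the summand. The signs in the $j$ pairs are free, and each pair contributes $(\lambda_c-\lambda_d)+(\lambda_c+\lambda_d)=2\lambda_c$. If $i>0$, then $|W_L|=2^{i+j-1}i!$ and the sign of the $i$th entry is also free. If $i=0$, then $|W_L|=2^j$. In either case
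\begin{equation}\label{Dphi}
(n^H_M)^{-1}\Phi_M=(-1)^jE_i(2Q_{\max})^jD_{b'}/j!.
\end{equation}

Suppose that $b'=0$. If $i>0$, then parity fixes the sign of the $i$th entry, and $n^H_M=2^{i+j-1}i!j!$. So (\ref{Dphi}) still holds. If $i=0$ and $j>0$, there are two classes of such $M$, each with $n^H_M=2^jj!$. They account for the even and the odd choices of signs in the pairs, and (\ref{Dphi}) holds for their sum.

We have $b(b-1)/2\equiv b'(b'-1)/2+i/2+j$ modulo $2$. So the triple $(b',i,j)$ contributes
\begin{equation*}
(-1)^{b'(b'-1)/2}\Lambda(\SO_{2b'}^\eta)D_{b'}\cdot(-x^2)^{i/2}E_i\cdot(2yQ_{\max})^j/j!
\end{equation*}
to the left side. For $b'\geq1$, the pairs $(d_i,\chi_i)$ of $\SO_{2b'}^\eta$ are $(2,1),(4,1),\ldots,(2b'-2,1)$ and $(b',\eta)$. For the $b'$ in the sums defining $\mathbf D_\eta$, the value $L(1-b',\eta)$ has sign $(-1)^{b'(b'-1)/2}$ if $\eta(-1)=(-1)^{b'}$, and vanishes otherwise. The lemma now follows from (\ref{Es}).
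\end{proof}

\subsection{Proof of Theorem \ref{siegel}}

\begin{proof}
Insert Lemmas \ref{Cterm} and \ref{Dterm} into (\ref{genfun}). Elements of even degree are central, so the terms in $E_2$ cancel, and we obtain
\begin{equation*}
(\mathbf D_1+\chi(t)\mathbf D_\chi)\,\mathbf C\,(1-xQ_0)\exp(2yQ_1Q_0).
\end{equation*}
The element $Q_0$ annihilates itself and every $D_b$ with $b\geq1$. The element $Q_1$ annihilates every $C_a$ with $a\geq1$. So the expression reduces to
\begin{equation*}
(\mathbf D_1+\chi(t)\mathbf D_\chi)\,\mathbf C-x\,\mathbf C\,Q_0+2yQ_1Q_0.
\end{equation*}
In degree $g$, the middle term is $(-1)^gxZ_{g-1}V_1=c_1Z_{g-1}V_1$. The last term is $\delta$, and the first gives the rest of the formula.
\end{proof}

\begin{cor}\label{counter}
Let $p=191$, so that $h(-p)=13$. There is an irreducible representation $\rho$ of $\Sp_6(\Fp)$ such that the multiplicities of $\rho$ and its complex conjugate $\ol\rho$, in the cusp forms of degree three, scalar weight $5$ and level $p$, differ by an integer not divisible by $h(-p)$.
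\end{cor}

\begin{proof}
The character $\ol\psi_1$ is $T(\Fp)$-conjugate to $\psi_{-1}$. So $m(\pi,\psi_1)-m(\pi,\psi_{-1})$ is the sum of $m(\pi,\rho)-m(\pi,\ol\rho)$ over the $\rho$ containing $\psi_1$. For $\lambda=(4,3,2)$ we have $V_1=3$ and $V_3=35$. By Theorem \ref{siegel}, the sum is equal to
\begin{equation*}
\frac{(p^2-1)(p^4-1)}{5760}\bigl(3\,h(-p)+35\,L(-2,\chi)\bigr).
\end{equation*}
For $p=191$ one has $L(-2,\chi)=-9696$, which is prime to $13$. Also $p^2\equiv3$ and $p^4\equiv9$ modulo $13$. Hence the sum is prime to $13$.
\end{proof}

\section{Comparison}\label{comparison}

For $G=\SL_2$, Theorem \ref{siegel} reads
\begin{equation*}
\dim S_k(\Gamma_1(p),\psi_t)=\frac{(k-1)(p^2-1)}{24}-\frac{p-1}{4}+\frac{\chi(t)}{2}L(0,\chi).
\end{equation*}
This can be checked with the Riemann--Roch theorem. The character is trivial at $(p-1)/2$ of the cusps, and each of these contributes $-\frac12$. The other cusps contribute $\sum(\frac12-\frac up)$, summed over $0<u<p$ with $\chi(u)=\chi(t)$. By Dirichlet's formula this is $\frac12\chi(t)L(0,\chi)$. The agreement also confirms the sign conventions of Section \ref{transfer}. Inverting the root number or the Weil index there, or negating the Kostant section, would multiply Proposition \ref{local} by $\chi(-1)^\kappa$.

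For $G=\SL_2$ and $Y=Y_t$, Theorem \ref{higher} gives
\begin{equation*}
m(\pi,\psi_Y)=p^{3r-5}\,\frac{(k-1)(p^2-1)}{24}-p^{2r-4}\,\frac{p-1}{4}+p^{2r-3}\,\frac{\chi(t)}{2}L(0,\chi).
\end{equation*}
Both formulas remain valid for $k=2$, since the only exception to Lemma \ref{isolate} is then the trivial representation, which does not contribute. We recover (\ref{hecke}), as well as the difference $p^{2r-3}h(-p)$ and the sum of multiplicities found by Chen and Feng \cite{CF}.

Finally, let $g=2$. In Theorem \ref{siegel}, drop the terms with $\chi$ and replace each factor $p^d-1$ by $1$. Divide by $2^g$, and double the result to account for the center. With $a=\lambda_1+\lambda_2$ and $b=\lambda_1-\lambda_2$ one obtains
\begin{equation*}
2^{-9}3^{-3}5^{-1}ab(a^2-b^2)-2^{-5}3^{-2}ab+2^{-4}3^{-1}b.
\end{equation*}
This is the central contribution for the holomorphic discrete series in level one, as computed in \cite{Spallone}.

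\end{document}
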